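\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title[Self-dual Einstein orbifolds and $3$-Sasakian homology spheres]
{Self-dual Einstein orbifolds, their Killing fields and $3$-Sasakian homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C28, 57R18}

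\begin{abstract}
A compact self-dual Einstein $4$-manifold of positive scalar curvature is $S^4$ or
$\CP^2$. We extend this theorem to orbifolds with cone singularities along surfaces,
without assuming any symmetry. If the underlying manifold is simply connected, the
surfaces have simple normal crossings and the cone angles are at most $\pi/3$, then
the orbifold is toric or is one of Hitchin's $\SO(3)$-orbifolds. For a connected
smooth surface and cone angle at most $2\pi/3$, exactly four pairs occur. The same
Riemann--Roch identities show that a $7$-dimensional $3$-Sasakian homology sphere is
round whenever its Reeb fields generate an effective $\SU(2)$-action.
\end{abstract}

\maketitle
\pagestyle{headings}

\section{Introduction}\noindent
A $7$-dimensional $3$-Sasakian manifold carries three Killing spinors and a canonical
cocalibrated $\mathrm{G}_2$-structure, from which much of its geometry can be read off
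\cite{FrKa}, \cite{AgFr}. Its three Reeb fields generate an action of $\SU(2)$ whose
orbit space is a self-dual Einstein orbifold of positive scalar curvature \cite{BG}.
If this orbifold is smooth, it is $S^4$ or $\CP^2$ by the theorem of Friedrich--Kurke
and Hitchin \cite{FrKu}, \cite{Hi1}, and this is the basis of the classification of
regular $3$-Sasakian $7$-manifolds \cite{FrKa}. Singular examples are abundant. There
are toric ones \cite{GL}, \cite{BGMR}, classified in \cite{CS}. There are Hitchin's
metrics with a cone angle along $\RP^2$ \cite{Hi2}, which belong to the $3$-Sasakian
manifolds $P_k$ and $Q_k$ of \cite{GWZ}. Further quotient constructions appear in
\cite{BGP} and, in the language of symplectic singularities, in \cite{HKLS}. The
classifications of singular examples known to us assume a symmetry group, see
\cite{CS}, \cite{Bro}. For smooth quaternion-K\"ahler manifolds the main step is to
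\emph{produce} Killing fields, as in \cite{Sal} and in the recent proofs of the
LeBrun--Salamon conjecture \cite{OAI}, \cite{HLW}. For orbifolds this is impossible
in general, as finite quotients of $S^4$ show.\\

\noindent
The aim of this paper is to show that mild singularities still force symmetries. We
follow the idea of \cite{Hi1} and \cite{Sal} of counting sections on the twistor
space, and we use the orbifold Riemann--Roch formula much as Reid does for
plurigenera \cite{Reid}. The new point is that in certain combinations of Euler
characteristics the volume, the curvature integrals and the cone angles all cancel.
This has three consequences. First, there is a Killing field if the singular set
consists of orientable normal crossing surfaces of order at least three and of at
most two isolated cyclic points (Section~\ref{s:killing}). Second, we classify
large classes of edge-cone orbifolds in the sense of Atiyah and LeBrun \cite{AL}
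(Section~\ref{s:edge}). Third, we obtain a sphere theorem. All $28$ homotopy
$7$-spheres admit Sasaki--Einstein metrics, and hence two Killing spinors \cite{BGK}.
In contrast, a $3$-Sasakian homology $7$-sphere is the round sphere if $\SU(2)$ acts
effectively, or if all isotropy groups are cyclic (Section~\ref{s:sphere}).\\

\noindent
Our results stop short of the complete answers in two places. We do not exclude
$3$-Sasakian homology spheres on which the Reeb fields generate $\SO(3)$. In the
classification we do not treat the cone angle $\pi$, and for the angles $2\pi/3$,
$\pi/2$ and $2\pi/5$ we need an additional hypothesis if several of the singular
surfaces are non-orientable.

\section{Self-dual Einstein orbifolds and their twistor spaces}\noindent
Throughout, $Q$ is a compact, connected, oriented and effective $4$-orbifold with an
Einstein metric of positive scalar curvature and $W^-=0$. We write $|Q|$ for the
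underlying space, $\chi$ and $\tau$ for its Euler characteristic and signature, and
$n=b_2(|Q|)$. The Bochner formula gives $b_1=0$ and $b^-=0$. Hence the intersection
form is positive definite and $2\chi-3\tau=4-n$.

The twistor space $Z$ is the unit sphere bundle of $\Lambda^-$. Its points are the
orthogonal complex structures $J$ on $T_xQ$ that induce the opposite orientation. We
need the following standard facts, see \cite{Sal}, \cite{BG}. The space $Z$ is a
compact K\"ahler orbifold of complex dimension three. As a smooth bundle
$TZ=D\oplus L$, where $D_J=(T_xQ,J)$ and $L\cong\Lambda^2D$ is the tangent bundle
along the fibres. The contact line bundle $L$ is holomorphic and positive, and
$K_Z=L^{-2}$. Put
\[
h_j\ :=\ \dim H^0(Z,L^j).
\]
The space $H^0(Z,L)$ is the complexified Lie algebra of Killing fields of $Q$. Thus
$h_1$ is the dimension of the isometry group.

\begin{dfn}
We say that $Q$ has \emph{mild singularities} if, in suitable orthonormal coordinates
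$\R^4=\C^2$, every non-trivial local group is one of the following:
\begin{enumerate}
\item the group $\Z_m$, $m\geq 3$, rotating the second coordinate;
\item the group $\Z_m\times\Z_{m'}$, $m,m'\geq 3$, rotating the two coordinates
separately (a \emph{crossing});
\item a cyclic group acting freely on $\C^2\setminus\{0\}$ (an \emph{isolated point}).
\end{enumerate}
The points of the first two types form a union $\Sigma$ of closed, connected, totally
geodesic surfaces $\Sigma_i$. We require each $\Sigma_i$ to be embedded. If there
are no isolated points, $Q$ is called an \emph{edge-cone orbifold}.
\end{dfn}

\noindent
For an edge-cone orbifold, $|Q|$ is a smooth manifold. In general we denote by $m_i$
the order of the generic local group along $\Sigma_i$ and put $\beta_i=1/m_i$, so
that the cone angle is $2\pi\beta_i$. Let $e_i$ be the normal Euler number of
$\Sigma_i$ in $|Q|$, and let $n_i$ be the number of crossings on it. If
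$\Sigma^\circ$ denotes $\Sigma$ with the crossings removed, then
\[
\chi(\Sigma^\circ)\ =\ \sum_i\big(\chi(\Sigma_i)-n_i\big).
\]

The complex structures that preserve $T\Sigma_i$ form the \emph{twistor lift}
$C_i\subset Z$, which is the orientation cover of $\Sigma_i$. It is a holomorphic
curve, being locally the fixed set of a holomorphic automorphism. Along $C_i$ we have
$D=TC_i\oplus N_i$ and $L=TC_i\otimes N_i$. We regard $C_i$ as an effective orbifold
curve, with a point of order $m_k$ over each crossing with $\Sigma_k$, and we put
$c_i=\deg TC_i$ and $l_i=\deg L|_{C_i}$.

\begin{lem}\label{l:degree}
We have
\begin{equation}\label{e:degree}
c_i\ =\ 2\chi(\Sigma_i)-2\sum(1-\beta_k),\qquad l_i\ =\ c_i-2\beta_ie_i\ >\ 0,
\end{equation}
where the sum runs over the crossings on $\Sigma_i$. If $\Sigma_i$ is orientable,
then $\chi(\Sigma_i)\geq n_i$.
\end{lem}
\begin{proof}
The first formula is the orbifold Gauss--Bonnet formula. The bundle $N_i^{m_i}$ is
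the pull-back of the normal bundle of $\Sigma_i$ in $|Q|$, and $J$ reverses the
orientation. Therefore $\deg N_i=-2\beta_ie_i$. The inequality holds because $L$ is
positive. If $\Sigma_i$ is orientable, then $e_i=[\Sigma_i]^2\geq0$, and so
$\chi(\Sigma_i)>\frac23n_i$. Hence $\Sigma_i$ is a sphere and $n_i\leq2$.
\end{proof}

\begin{lem}\label{l:zeros}
A non-zero Killing field cannot vanish identically on a non-orientable $\Sigma_i$. If
$h_1\geq1$, then $\chi(\Sigma_i)\geq n_i$ for all $i$.
\end{lem}
\begin{proof}
A Killing field $X\neq0$ is tangent to $\Sigma_i$ and vanishes at the crossings. If
it vanished along $\Sigma_i$, then $\nabla X$ would be a nowhere vanishing
skew-symmetric endomorphism of the normal bundle. This would orient the normal bundle
and hence $\Sigma_i$. On a non-orientable $\Sigma_i$ the zeros of $X$ are therefore
isolated. They have index one, so there are exactly $\chi(\Sigma_i)$ of them. The
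orientable case is contained in Lemma~\ref{l:degree}.
\end{proof}

\section{The Riemann--Roch identities of the twistor space}\noindent
Consider the third difference
\[
f(j)\ :=\ \chi(L^j)-3\chi(L^{j-1})+3\chi(L^{j-2})-\chi(L^{j-3})
\ =\ \chi\big(Z,\,L^j(1-L^{-1})^3\big).
\]
It is defined for $j\in\Z$. If $L$ has a square root as an orbifold line bundle, it is
defined for $j\in\frac12\Z$, and then we put $s:=\dim H^0(Z,L^{1/2})$. By the
Kodaira--Baily vanishing theorem \cite{Bai} we have $\chi(L^j)=h_j$ for $j\geq0$ and
$\chi(L^j)=0$ for $-2<j<0$. Serre duality gives $\chi(L^{-2-j})=-\chi(L^j)$.
Consequently,
\begin{equation}\label{e:f}
f(1)=h_1-2,\qquad f(2)=h_2-3h_1+3,\qquad f(\tfrac12)=2s .
\end{equation}

Kawasaki's formula \cite{Kaw} expresses the Euler characteristic of an orbifold bundle
$F$ as
\[
\chi(Z,F)\ =\ \sum_{(Y,\gamma)}\int_Y
\frac{\mathrm{Td}(Y)\,\mathrm{ch}_\gamma(F)}{\prod_k(1-\lambda_k^{-1}e^{-x_k})} .
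\]
The sum runs over the components $(Y,\gamma)$ of the inertia orbifold, the integrals
are orbifold integrals, and $\lambda_k$, $x_k$ are the eigenvalues of $\gamma$ and the
Chern roots on the normal bundle of $Y$. A local symmetry $\gamma\neq1$ of $Q$ fixes
in $Z$ either a twistor line, or two points, or the twistor lift of a surface. We
compute the contributions to $f(j)$ for $j\in\{\frac12,1,2\}$.

\begin{lem}\label{l:local}
\begin{enumerate}
\item[]
\item The identity contributes $L^3:=\int_Zc_1(L)^3$. A pointwise fixed twistor line
contributes zero.
\item Let $J$ be an isolated fixed point of $\gamma$, and let $a^{-1},b^{-1}$ be the
eigenvalues of $\gamma$ on $D_J$. Up to division by the order of the local group at
$J$, the contribution is
\begin{equation}\label{e:point}
(ab)^{-j}\,\frac{(1-ab)^2}{(1-a)(1-b)} .
\end{equation}
\item Let $C$ be the twistor lift of a surface of order $m=1/\beta\geq3$, with
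$c=\deg TC$ and $l=\deg L|_C$. The non-trivial elements of $\Z_m$ together contribute
$-\beta(l+c)$ to $f(2)$ and $-\beta(l+c)+c/2$ to $f(1)$. If $m$ is odd, they
contribute $-\beta(l+c)$ to $f(\frac12)$.
\item A crossing of orders $m=1/\beta$ and $m'=1/\beta'$ contributes in addition
$4\beta\beta'$ to $f(2)$ and $4\beta\beta'-\beta-\beta'$ to $f(1)$. If $m$ and $m'$
are odd, it contributes $4\beta\beta'$ to $f(\frac12)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\gamma$ acts trivially on $L$, then $\mathrm{ch}_\gamma((1-L^{-1})^3)$ begins with
$c_1(L)^3$. This proves (1). In (2) the third eigenvalue, the one on $L$, is
$(ab)^{-1}$, and \eqref{e:point} follows. Note that \eqref{e:point} vanishes for
$ab=1$, in agreement with (1).

In (3) the normal bundle is $N\oplus L$, the element $\gamma$ acts on both summands by
the same root of unity $a^{-1}$, and $\deg N=l-c$. Using the same letters for classes
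and their degrees, the integrand is
\[
a^{-j}e^{jl}\Big(1+\frac c2\Big)\frac{(1-ae^{-l})^2}{1-ae^{c-l}} .
\]
Its part of degree one equals
\[
a^{-j}\Big[(1-a)\Big(jl+\frac c2\Big)+a(l+c)\Big].
\]
We sum over the $m$-th roots of unity $a\neq1$ and multiply by $\beta$. A non-trivial
character of $\Z_m$ sums to $-1$ over these elements. For $j=2$, and for $j=\frac12$
with $m$ odd, both $a^{-j}$ and $a^{1-j}$ are non-trivial characters. The sum is then
$-(l+c)$. For $j=1$ it is $-m(l+\frac c2)+(m-1)(l+c)=-(l+c)+\frac{mc}2$.

In (4) there are two points of $Z$ over the crossing. We have to sum \eqref{e:point}
over $a^m=1=b^{m'}$, $a\neq1\neq b$, and to multiply by $2\beta\beta'$. From
$1-ab=(1-a)+a(1-b)$ we obtain
\[
\frac{(1-ab)^2}{(1-a)(1-b)}\ =\ \frac{1-a}{1-b}+2a+a^2\,\frac{1-b}{1-a}.
\]
For $j=2$ and $j=\frac12$ the first and the third term give zero, and the second
gives $2$. For $j=1$ we use $\sum_{a\neq1}(1-a)^{-1}=(m-1)/2$ and find
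\[
-m\,\frac{m'-3}2-2(m-1)+m'\,\frac{m-1}2\ =\ 2-\frac{m+m'}2 .\qedhere
\]
\end{proof}

\begin{thm}\label{t:rr}
Suppose that $Q$ has mild singularities.
\begin{enumerate}
\item There are integers $\varepsilon_P$ with $|\varepsilon_P|\leq2$, attached to the
isolated points $P$, such that
\begin{equation}\label{e:main}
h_2\ =\ 4h_1-5-\chi(\Sigma^\circ)-\sum_P\varepsilon_P .
\end{equation}
\item If $Q$ is an edge-cone orbifold, all $m_i$ are odd and $L$ has a square root,
then
\begin{equation}\label{e:spin}
h_2\ =\ 3h_1-3+2s .
\end{equation}
\item If $Q$ is an edge-cone orbifold without crossings, then
\begin{equation}\label{e:top}
f(2)\ =\ L^3-\sum_i\beta_i(l_i+c_i)\ =\
2\Big(4-n-2\chi(\Sigma)+\sum_ie_i\Big).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{l:local} and \eqref{e:degree}, the surfaces and crossings contribute
\[
\sum_i\frac{c_i}2-\sum_{\mathrm{crossings}}(\beta+\beta')\ =\ \chi(\Sigma^\circ)
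\]
to $f(1)-f(2)$. Now let $P$ be an isolated point of order $r$. Put $w=ab$ and
$u_a=(1-a)^{-1}-\frac12$, so that $(1-w)/((1-a)(1-b))=u_a+u_b$. By \eqref{e:point},
the contribution of $P$ to $f(1)-f(2)$ is
\[
\varepsilon_P\ =\ -\frac2r\sum_{\gamma\neq1}(1-w^{-1})^2(u_a+u_b).
\]
The character $a$ is faithful, so $w=a^t$ for some integer $t$. The Fourier expansion
of the sawtooth function reads $\frac1r\sum_{a\neq1}a^{-k}u_a=-(\!(k/r)\!)$, where
$(\!(x)\!)=\{x\}-\frac12$ for $x\notin\Z$ and $(\!(x)\!)=0$ for $x\in\Z$. Therefore
\[
\frac1r\sum_{\gamma\neq1}(1-w^{-1})^2u_a\ =\ 2(\!(t/r)\!)-(\!(2t/r)\!)\ \in\
\{0,\pm\tfrac12\}.
\]
The same holds for $u_b$, and so $\varepsilon_P$ is an integer with
$|\varepsilon_P|\leq2$. Inserting \eqref{e:f} into
$f(1)-f(2)=\chi(\Sigma^\circ)+\sum\varepsilon_P$ gives (1).

Under the assumptions of (2), Lemma~\ref{l:local} shows that $f(2)=f(\frac12)$.

The first equation in (3) is again Lemma~\ref{l:local}. Integration over the twistor
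lines gives $L^3=-2\int_Qp_1(\Lambda^-)=2(2\chi_{\mathrm{orb}}-3\tau_{\mathrm{orb}})$,
where $\chi_{\mathrm{orb}}$ and $\tau_{\mathrm{orb}}$ are the Gauss--Bonnet and
signature integrals. By \cite{AL},
\[
\chi_{\mathrm{orb}}=\chi-\sum_i(1-\beta_i)\chi(\Sigma_i),\qquad
\tau_{\mathrm{orb}}=\tau-\frac13\sum_i(1-\beta_i^2)e_i .
\]
Since $l_i+c_i=4\chi(\Sigma_i)-2\beta_ie_i$, all terms containing $\beta_i$ cancel.
\end{proof}

\begin{NB}
The pair $(h_1,h_2)$ equals $(10,35)$ for $S^4$ and $(8,27)$ for $\CP^2$. For the
quotient of $S^4$ by a rotation of order $m\geq3$ around an $S^2$ it equals $(4,9)$.
These values agree with \eqref{e:main}.
\end{NB}

\section{Killing fields on orbifolds with mild singularities}\label{s:killing}\noindent
We now use the inequality $h_2\geq0$.

\begin{thm}\label{t:killing}
Suppose that $Q$ has mild singularities, with $p$ isolated points. If
$\chi(\Sigma^\circ)\geq2p-4$, then $Q$ carries a non-zero Killing field. In
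particular, this is the case if all $\Sigma_i$ are orientable and $p\leq2$.
\end{thm}
\begin{proof}
If $h_1=0$, then \eqref{e:main} gives $0\leq h_2\leq-5-\chi(\Sigma^\circ)+2p$,
contrary to the assumption. For orientable surfaces we have $\chi(\Sigma^\circ)\geq0$
by Lemma~\ref{l:degree}.
\end{proof}

\noindent
Non-orientable surfaces are controlled by the following theorem of Levine, Ruberman
and Strle \cite{LRS}. Let $F$ be a closed, connected, non-orientable surface, smoothly
embedded in a closed positive definite $4$-manifold with $H_1=0$. Then its normal
Euler number satisfies
\begin{equation}\label{e:lrs}
e(F)\ \geq\ 2\chi(F)-4 .
\end{equation}

\begin{thm}\label{t:two}
Let $Q$ be an edge-cone orbifold satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $\chi(\Sigma^\circ)\geq-4$;
\item[(b)] $H_1(|Q|;\Z)=0$ and at most one $\Sigma_i$ is non-orientable;
\item[(c)] $H_1(|Q|;\Z)=0$ and $m_i\geq6$ for all $i$;
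\item[(d)] all $m_i$ are odd and $L$ has a square root.
\end{enumerate}
Then the isometry group of $Q$ has dimension at least two.
\end{thm}
\begin{proof}
We first reduce (b) and (c) to (a). Orientable surfaces contribute non-negatively to
$\chi(\Sigma^\circ)$. Let $\Sigma_i$ be non-orientable and suppose that all orders are
at least $m$. Then \eqref{e:degree} and \eqref{e:lrs} give
\[
0\ <\ \chi(\Sigma_i)-\Big(1-\frac1m\Big)n_i+\frac{4-2\chi(\Sigma_i)}m .
\]
For $m=3$ this says $\chi(\Sigma_i)+4>2n_i$, and so $\chi(\Sigma_i)-n_i\geq-3$. For
$m=6$ it says $4\chi(\Sigma_i)+4>5n_i$, and so $\chi(\Sigma_i)-n_i\geq0$.

In case (a) we have $h_1\geq1$ by Theorem~\ref{t:killing}. In case (d), suppose that
$h_1=0$. Then $s=0$, because the square of a section of $L^{1/2}$ is a section of
$L$. Now \eqref{e:spin} gives $h_2=-3$, which is absurd.

Finally, suppose that $h_1=1$. Then $\chi(\Sigma^\circ)\geq0$ by Lemma~\ref{l:zeros},
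and \eqref{e:main} gives $h_2=-1-\chi(\Sigma^\circ)<0$. Hence $h_1\geq2$.
\end{proof}

\section{The classification of edge-cone orbifolds}\label{s:edge}

\begin{thm}\label{t:class}
Let $Q$ be an edge-cone orbifold satisfying one of the conditions {\rm(a)--(d)} of
Theorem~\ref{t:two}. Then exactly one of the following holds.
\begin{enumerate}
\item The isometry group contains a two-dimensional torus, and all $\Sigma_i$ are
orientable.
\item The identity component of the isometry group is $\SO(3)$ and acts with
cohomogeneity one. The pair $(|Q|,\Sigma)$ is equivariantly diffeomorphic to $S^4$
with the Veronese surface $\RP^2$, where $e=-2$, or to $(\CP^2,\RP^2)$, where $e=-1$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that the isometry group has rank at least two. The Killing algebra of a closed
non-orientable surface has rank at most one. By Lemma~\ref{l:zeros}, all $\Sigma_i$
are therefore orientable, and we are in the first case.

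Otherwise the Killing algebra is $\su(2)$ by Theorem~\ref{t:two}, and $h_1=3$. A
rotation of order at least three with a fixed plane has abelian centralizer in
$\so(4)$. Hence $\su(2)$ has no fixed point on $\Sigma$. In particular, there are no
crossings and every $\Sigma_i$ is an orbit, so that $\chi(\Sigma)\geq0$. Moreover,
\[
\chi(\Sigma)\ =\ f(1)-f(2)\ =\ 1-f(2)
\]
is odd by \eqref{e:top}. The products of sections of $L$ span a space of dimension at
least $2h_1-1=5$, while $h_2=7-\chi(\Sigma)$ by \eqref{e:main}. Thus $\chi(\Sigma)=1$
and $\Sigma$ is a single $\RP^2$. It follows that $f(2)=0$, and \eqref{e:top} gives
$e=n-2$.

Suppose that the principal orbits are two-dimensional. Near such an orbit the metric
is a warped product with fibre $S^2$. It has orientation-reversing local isometries
fixing any given point, so $W^+=0$. Then $n=0$ and $e=-2$. On the other hand, the
isotropy circle at a point of $\Sigma$ must act trivially on the normal plane, which
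forces $e=0$. This contradiction shows that the action has cohomogeneity one.

The universal cover of $|Q|$ is now a positive definite, simply connected
$4$-manifold with a cohomogeneity one action of $\SU(2)$. By the classification of
such actions \cite{Par}, it is $S^4$ or $\CP^2$. Neither has a free
orientation-preserving quotient. The only actions on them with an orbit $\RP^2$ are
the irreducible action of $\SO(3)$ on $S^4\subset\R^5$ and the action of
$\SO(3)\subset\SU(3)$ on $\CP^2$.
\end{proof}

\begin{NB}
In the first case $Q$ is, up to an orbifold covering, a quaternion-K\"ahler quotient
of a quaternionic projective space by a torus \cite{CS}. The orbifolds of the second
case are those on which Hitchin constructed his metrics \cite{Hi2}; the associated
$3$-Sasakian manifolds are the $P_k$ and $Q_k$ \cite{GWZ}. On $S^4$ the invariant
metric itself is Hitchin's by \cite[Thm 7.1]{Bro}.
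\end{NB}

\begin{cor}
Let $Q$ be an edge-cone orbifold such that $|Q|$ is simply connected and $\Sigma$ is
a single surface, with cone angle $2\pi/m$, $m\geq3$. Then $(|Q|,\Sigma)$ is
diffeomorphic to one of the pairs
\[
(S^4,S^2),\qquad(\CP^2,\CP^1),\qquad(S^4,\RP^2),\qquad(\CP^2,\RP^2).
\]
\end{cor}
\begin{proof}
Condition (b) holds, so only the first case of Theorem~\ref{t:class} remains to be
considered. Then $\Sigma$ is a sphere. From \eqref{e:f}, \eqref{e:top} and
$f(1)-f(2)=2$ we get $h_1=4+2(e-n)$. Restricting Killing fields to $\Sigma$ shows that
$h_1\leq4$. Hence $e\leq n$.

The torus action on $|Q|$ has a cycle of $n+2$ invariant spheres, each fixed by a
circle \cite{OR}, and their self-intersection numbers add up to $3\tau=3n$. One of
these spheres is $\Sigma$. The others are totally geodesic as well, and the argument
for \eqref{e:degree}, with $\beta_i=1$, shows that they have self-intersection at most
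one. Thus $3n\leq e+n+1\leq2n+1$, that is, $n\leq1$. The torus manifolds with
$n\leq1$ are $S^4$ and $\CP^2$ with their linear actions \cite{OR}.
\end{proof}

\noindent
All four pairs occur; the corresponding families of metrics are discussed in
\cite{AL}.

\section{$3$-Sasakian homology spheres}\label{s:sphere}\noindent
Let $M^7$ be a compact $3$-Sasakian manifold, with the action of $\SU(2)$ generated by
the Reeb fields. The kernel of this action is contained in $\{\pm1\}$.

\begin{thm}\label{t:sphere}
Suppose that $H_*(M;\Z)=H_*(S^7;\Z)$. If $\SU(2)$ acts effectively, or if all isotropy
groups are cyclic, then $M$ is isometric to the round sphere $S^7$.
\end{thm}

\begin{cor}
No exotic $7$-sphere has a $3$-Sasakian structure whose Reeb fields generate an
effective action of $\SU(2)$.
\end{cor}

\noindent
We will use Smith's theorem \cite{Bre}: the fixed set of a cyclic $p$-group acting on
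$M$ is empty or a $\Z_p$-homology sphere. For a subgroup of the circle
$\U(1)\subset\SU(2)$, the components of the fixed set are $\U(1)$-invariant and have
positive dimension. In this case the fixed set is therefore \emph{connected}. We also
need the following observation.

\begin{lem}\label{l:euler}
The Euler number $V=\int c_1^3$ of an effective, locally free circle action on an
integral homology $7$-sphere is the reciprocal of an integer.
\end{lem}
\begin{proof}
Let $\eta$ be a connection form of period one, so that $V=\pm\int\eta\wedge(d\eta)^3$.
In the Cartan model $d_u\eta=d\eta-u$. The form $\eta\wedge\sum_{i=0}^3(d\eta)^{3-i}u^i$
has equivariant differential $-u^4$. Hence, in the Borel fibration, a generator of
$H^7(M;\Z)$ transgresses to $\pm u^4/V$, and this class is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
Suppose first that $-1$ acts trivially. The three involutions of
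$\Z_2\times\Z_2\subset\SO(3)$ are conjugate, so their fixed sets have the same
dimension $d\geq-1$. If $\Z_2\times\Z_2$ had no fixed point, Borel's formula
\cite[Ch.~XIII]{Bor} would read $8=3(d+1)$. Thus some isotropy group is not cyclic.
From now on we may assume that the action is effective.

The quotient $Q=M/\SU(2)$ is an orbifold as in Section~2, with twistor space
$Z=M/\U(1)$. By the Gysin sequence it is a rational homology sphere, so $n=0$. The
circle bundle $M\to Z$ defines a square root of $L$. Its sections are the holomorphic
functions of degree one on the metric cone over $M$. They restrict to eigenfunctions
of the Laplacian for the eigenvalue $7$. If $s>0$, then $M$ is the round sphere by
Obata's theorem \cite{Oba}. We assume $s=0$ and derive a contradiction.

\smallskip\noindent
\emph{Step 1: the local groups.}
The isotropy group $\Gamma\subset\SU(2)$ of a point acts on the horizontal space
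through $\gamma\mapsto(\gamma,\rho(\gamma))\in(\SU(2)\times\SU(2))/\pm1$, for some
homomorphism $\rho:\Gamma\to\SU(2)$. Let $e^{\pm i\theta}$ and $e^{\pm i\varphi}$ be
the eigenvalues of $\gamma$ and $\rho(\gamma)$. Then $\gamma$ is a rotation with
angles $\theta\pm\varphi$. For $c\in\U(1)\setminus\{\pm1\}$, the fixed set of $c$ in
the orbit $\SU(2)/\Gamma$ consists of one circle for each conjugacy class in $\Gamma$
of elements with the same eigenvalues as $c$. Such a circle is a component of the
fixed set in $M$ unless the corresponding element fixes a horizontal plane.

If $-1\notin\Gamma$, then $\Gamma$ is cyclic of odd order. Let $c\neq1$ generate one
of its Sylow subgroups. Since $c$ and $c^{-1}$ are not conjugate in $\Gamma$,
connectedness of the fixed set forces $c$ to fix a plane. Hence every Sylow subgroup
acts trivially on one of the two coordinate lines of $\C^2$. A non-trivial $\Gamma$ is
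therefore the group of a point on a singular surface, or of a crossing with coprime
odd orders. Moreover, the points of $Z$ whose local group has order divisible by a
given odd prime form a connected set. So the twistor lift of each singular surface is
connected, that is, \emph{all singular surfaces are non-orientable}.

If $-1\in\Gamma$, then $\rho(-1)=1$, because the action is effective. Thus $-1$ acts
as $-\mathrm{Id}$ on the horizontal space. By Smith's theorem there is at most one such
point $P\in Q$, and its orbit $S^3/\Gamma$ is a $\Z_2$-homology sphere. Hence $\Gamma$
is the binary icosahedral or the binary tetrahedral group, and $\rho$ factors through
$A_5$ or $A_4$. In the icosahedral case $\rho$ is trivial. In the tetrahedral case the
elements of order three form two conjugacy classes. They must therefore fix planes,
and $\rho$ has image $\Z_3$.

For $\gamma\in\Gamma\setminus\{\pm1\}$ without a fixed plane, the sum of
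\eqref{e:point} over the two fixed points of $\gamma$ on the twistor line of $P$ is
\[
\Phi_j(\gamma)\ =\ -\,\frac{4\sin^2\theta\,\cos((2j-1)\theta)}{\cos\theta-\cos\varphi}.
\]
These elements contribute $|\Gamma|^{-1}\sum\Phi_j(\gamma)$ to $f(j)$, while $-1$
contributes zero. By Lemma~\ref{l:local}, the surfaces and crossings contribute
equally to $f(2)$ and to $f(\frac12)=2s=0$. Consequently,
\begin{equation}\label{e:special}
h_2-3h_1+3\ =\ f(2)\ =\ \frac1{|\Gamma|}\sum\big(\Phi_2(\gamma)-\Phi_{1/2}(\gamma)\big).
\end{equation}
Every Killing field vanishes at $P$. It is determined by its derivative there, which
lies in the centralizer of $\Gamma$ in $\so(4)$.

\smallskip\noindent
\emph{Step 2: there is no point $P$.}
Then $Q$ is an edge-cone orbifold satisfying condition (d), and $f(2)=0$. By
\eqref{e:top} the singular set is not empty. It is non-orientable, so
Theorem~\ref{t:class} shows that $\Sigma=\RP^2$ with $e=-2$ and some odd order
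$m\geq3$. Now \eqref{e:top} and \eqref{e:degree} give $L^3=\beta(l+c)=4\beta(1+\beta)$.
The circle action on $M$ therefore has Euler number
\[
\pm\frac{L^3}8\ =\ \pm\frac{(m+1)/2}{m^2}.
\]
This fraction is in lowest terms and its numerator exceeds one, contradicting
Lemma~\ref{l:euler}.

\smallskip\noindent
\emph{Step 3: the icosahedral case.}
Here $\Phi_2-\Phi_{1/2}=4(1+\cos\theta)(\cos3\theta-1)$. The $30$ elements of order
four contribute $-120$, the $20$ elements of order six contribute $-240$, and those of
order three contribute zero. The $48$ elements of order five or ten contribute $-240$.
Thus \eqref{e:special} reads $h_2=3h_1-8$, and so $h_1\geq3$.

The centralizer of $\Gamma$ in $\so(4)$ is the second factor $\su(2)$, which must
then be the whole Killing algebra. In an orbifold chart, the small distance spheres
around $P$ are invariant under this $\SU(2)$ and under $\Gamma$. Their isotropy
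representation is irreducible, so they are round. Hence $W^+=0$ near $P$, and by
analyticity $Q$ is a quotient of $S^4$. The group $\Gamma$ fixes a lift of $P$ and
also its antipode. At the antipode the roles of $\Lambda^+$ and $\Lambda^-$ are
exchanged, and $\Gamma$ acts trivially on $\Lambda^-$. This is impossible, since a
local group of $Q$ acts on $\Lambda^-$ with kernel of order at most two.

\smallskip\noindent
\emph{Step 4: the tetrahedral case.}
The centralizer of $\Gamma$ in $\so(4)$ is one-dimensional, so $h_1\leq1$. The six
elements of order four have $(\theta,\varphi)=(\frac\pi2,0)$, and the eight elements
of order six have $(\theta,\varphi)=(\frac\pi3,\frac{2\pi}3)$. For $j=\frac12,1,2$ the
values of $\Phi_j$ are $4,0,0$ and $-3,-\frac32,3$, respectively. Thus
\eqref{e:special} gives
\[
f(2)\ =\ \frac{6\cdot(-4)+8\cdot6}{24}\ =\ 1,\qquad h_2\ =\ 3h_1-2 .
\]
It follows that $h_1=1$.

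The elements of order three belong to a connected curve $C_0\subset Z$. It has two
points over $P$, each with local group $\Z_6$. It is the orientation cover of a closed
non-orientable surface $\Sigma_0$ of order three, on which $P$ is an orbifold point of
order two. We count $\Sigma_0$ among the surfaces $\Sigma_i$. The point $P$ lowers
$c_0/2$ by $\frac12$ in comparison with \eqref{e:degree}. Lemma~\ref{l:local} now
gives
\[
f(1)-f(2)\ =\ \sum_i\big(\chi(\Sigma_i)-n_i\big)-\frac12+\frac8{24}\Big(-\frac32-3\Big)
\ =\ \sum_i\big(\chi(\Sigma_i)-n_i\big)-2 .
\]
Since $f(1)=-1$ and $f(2)=1$, the sum on the right vanishes. On the other hand, as in
Lemma~\ref{l:zeros}, the Killing field has exactly $\chi(\Sigma_i)$ zeros on
$\Sigma_i$. These include all crossings and, on $\Sigma_0$, the point $P$. Hence the
sum is at least one. This contradiction completes the proof.
\end{proof}

\begin{NB}
The first paragraph of the proof describes the case that remains open. On a non-round
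$3$-Sasakian homology $7$-sphere the Reeb fields would generate $\SO(3)$, and some
isotropy group would contain $\Z_2\times\Z_2$. Then $L$ has no square root, and there
are surfaces with cone angle $\pi$. Their areas do not cancel in Lemma~\ref{l:local},
so our identities do not produce a Killing field.
\end{NB}

\end{document}
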